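\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}

\title{Exact Detection of Non-Simultaneous Change Points\\ in Multiple Time Series in Quasi-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study change point detection in $p$ time series of length $n$ when each change may affect any subset of the series. The segmentation is estimated by penalized least squares, with a penalty that can make it cheaper for series to change together. Exact dynamic programming for this problem takes time $n^{\Theta(p)}$, and the fast multivariate pruning rules require all series to change at the same times.

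We give an exact algorithm based on functional pruning. For fixed $p$, the usual penalties and any signal observed in Gaussian noise, its expected run time is $n(\log n)^{O(1)}$. Nothing is assumed about the number, spacing or size of the changes. We also show that the noise is essential. On arbitrary data the problem is NP-hard, and under the Exponential Time Hypothesis it cannot be solved in time $f(p)\,n^{o(p)}$ for any function $f$.
\end{abstract}

\noindent\textbf{Keywords:} multivariate time series, multiple change point detection, dynamic programming, functional pruning, smoothed analysis.

\section*{Introduction}

When several time series are recorded together, a change often affects only some of them. A copy number variant is carried by some patients, and a fault is seen by some sensors. Segmenting each series separately fails to pool the evidence for shared changes, while a common segmentation puts changes in series that have none. Penalized cost methods can model the situation in between, but solving them exactly has been the obstacle.

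\paragraph{Simultaneous changes} If all series change together, Optimal Partitioning \cite{Jackson} finds the best segmentation in time $O(n^2)$. Several pruning rules speed it up:
\begin{itemize}
\item inequality-based pruning (PELT) is linear on average if the number of changes is proportional to $n$ \cite{Killick};
\item functional pruning (pDPA, FPOP) is quasi-linear in simulations for one series, even with few changes \cite{Rigaill,Maidstone}, and so is the convex hull rule of \cite{Papillon};
\item GeomFPOP, of Pishchagina, Rigaill and Runge \cite{Geom}, and DUST \cite{DUST} extend functional pruning to several dimensions.
\end{itemize}
The evidence for the speed of the last two groups is empirical. For the detection of a single change, a polylogarithmic bound on the expected number of candidates is proved in \cite{MdFocus}.

\paragraph{Non-simultaneous changes} Pickering \cite{Pickering} proposed to charge $\beta+\alpha|J|$ for a change that affects the set $J$ of series. His exact algorithm, SMOP, runs over the vectors of most recent changes, one entry per series. There are about $n^p$ such vectors, so it takes time $n^{\Theta(p)}$. The SUBSET method \cite{Tickle} uses a penalty of this kind within an approximate search by wild binary segmentation. The exact method of \cite{Fisch} treats anomalies, after which all series return to a known baseline. The GRACE framework \cite{GRACE} gives exact functional recursions when some parameters persist across a change. We know of no exact algorithm for Pickering's problem with a run time guarantee better than $n^{\Theta(p)}$, and of no hardness result.

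In this work we determine how the complexity of the problem depends on $n$, with and without noise.
\begin{itemize}
\item For \emph{every} signal observed in Gaussian noise, an algorithm that we call SubFPOP finds the exact optimum in quasi-linear expected time, for each fixed $p$ (Theorem~\ref{th:time}). An online version spends $O(n^{\varepsilon})$ expected operations per observation, for any $\varepsilon>0$ (Corollary~\ref{cor:online}).
\item In the worst case, the exponent of $n$ must grow linearly with $p$, unless the Exponential Time Hypothesis fails (Theorem~\ref{th:hard}).
\end{itemize}
Both the pruning principle and the idea of keeping only what is optimal for some continuation of the data come from \cite{Rigaill,Maidstone,DUST}. The idea that noise separates near-optimal solutions, and so keeps the lists of a dynamic program short, comes from smoothed analysis \cite{ST,BV1,BV2,MO}. The bounds obtained there are polynomial in $n$, with a degree that grows with the number of parameters. Our main step is a bound whose exponent can be made arbitrarily small (Theorem~\ref{th:count}).

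The results are theoretical. They concern the squared error, the power of $\log n$ is large, and we do not report an implementation.

Section~\ref{sec:model} states the problem and gives its functional description. Section~\ref{sec:algo} presents SubFPOP. In Section~\ref{sec:count} we bound the number of candidates that survive pruning, and in Section~\ref{sec:time} we give the upper and lower bounds on the run time. The longer proofs are in the appendices.

\section{Functional Pruning for Non-Simultaneous Changes}\label{sec:model}

\subsection{Model and Cost}

We observe $p$ series of length $n\ge2$. Observation $t$ of series $k$ is $y_t^k\in\R^d$. The main case is $d=1$. A larger $d$ describes groups of coordinates that must change together, so that $p=1$ is the Gaussian problem of \cite{Geom}. We write $|\cdot|$ for the Euclidean norm or the cardinality, and $(a,b]=\{a+1,\dots,b\}$.

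A \emph{segmentation} of an interval $I=(a,b]\subseteq(0,n]$ is a tuple $\tau=(\tau^1,\dots,\tau^p)$ of subsets of $\{a+1,\dots,b-1\}$. A change $t\in\tau^k$ separates observations $t$ and $t+1$ of series $k$. The set of series that change at $t$ is $J_t=\{k:t\in\tau^k\}$. A \emph{fit} is a pair $(\tau,\theta)$ in which each $\theta^k:I\to\R^d$ is constant on the segments of $\tau^k$. Its cost is
\begin{equation}\label{eq:cost}
Q_I(\tau,\theta)=\sum_{k=1}^p\sum_{t\in I}|y_t^k-\theta_t^k|^2+\sum_{t=a+1}^{b-1}\pi_t(J_t),
\end{equation}
where $\pi_t$ is a penalty with $\pi_t(\emptyset)=0$. The problem is to minimize $Q_{(0,n]}$.

Our algorithm is exact for all data and penalties. The analysis of its run time uses two assumptions.
\begin{enumerate}
\item[(A1)] $y_t^k=x_t^k+\sigma\xi_t^k$, where the signal $x$ is arbitrary and the $\xi_t^k$ are independent standard Gaussian vectors.
\item[(A2)] For some $\kappa\ge2$, and all $t$, $J$ and $k\notin J$,
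\[
\sigma^2/\kappa\le\pi_t(J\cup\{k\})-\pi_t(J)\le\kappa\sigma^2 .
\]
\end{enumerate}

\begin{remark}\label{rem:assumptions}
The signal need not be piecewise constant. By conditioning, it may also be random and independent of $\xi$. Thus (A1) covers Gaussian noise with any correlation across time and series, provided its covariance is at least $\sigma^2$ times the identity.

The penalty $\beta+\alpha|J|$ satisfies (A2) with $\kappa=O(\log n)$ when $\alpha$ is at least of order $\sigma^2$ and $\alpha,\beta=O(\sigma^2\log n)$. The penalty recommended in \cite{Tickle} has $\sigma=1$, $\alpha=2\log p$ and $\beta$ of order $\log n$, and is capped at $\beta+p+\sqrt{2\beta p}$. For fixed $p\ge2$ and large $n$ the cap is never reached, so this penalty is covered too. A cap that makes some increments zero is not covered.
\end{remark}

Arithmetic operations and comparisons on real numbers, and evaluations of $\pi_t$, have unit cost. Constants hidden by $O(\cdot)$ in an exponent are absolute. Without loss of generality we take $\sigma=1$ in the proofs.

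\subsection{Contexts and Living Signatures}

FPOP works on prefixes of the data and keeps the last parameter free. We work on arbitrary intervals. The data outside an interval act on it only through the segments that cross its two boundaries, and these are described by weights and means.

\begin{definition}[Context]
A \emph{context} $c$ of $I=(a,b]$ gives, for each series $k$, real weights $W_L^k\in[0,a]$ and $W_R^k\in[0,n-b]$, and points $\nu_L^k,\nu_R^k\in\R^d$. We set
\[
Q_I(\tau,\theta;c)=Q_I(\tau,\theta)+\sum_{k=1}^p\Big(W_L^k|\theta^k_{a+1}-\nu_L^k|^2+W_R^k|\theta_b^k-\nu_R^k|^2\Big)
\]
and $q_I^\tau(c)=\min_\theta Q_I(\tau,\theta;c)$. The \emph{living zone} $Z_I^\tau$ is the set of contexts $c$ for which $\tau$ minimizes $q_I^\tau(c)$ among all segmentations of $I$.
\end{definition}

\begin{definition}[Signature]
The \emph{signature} of $\tau$ gives, for each series, the positions of its first and last changes, or the fact that it has none. A signature is \emph{living} if some $\tau$ with this signature has $Z_I^\tau\ne\emptyset$. We denote the number of living signatures by $N(I)$.
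\end{definition}

Clearly $N(I)\le|I|^{2p}$. Call a segment \emph{inner} if it is neither the first nor the last segment of its series. The \emph{inner cost} of $\tau$ is its penalty plus the residual sums of squares of its inner segments. Then $q_I^\tau(c)$ is the inner cost plus a function of $c$ and the signature. Hence only one segmentation per signature is needed.

\subsection{Two Properties of Optimal Fits}

\begin{lemma}\label{lem:opt}
Assume (A2) with $\sigma=1$, and let $(\tau,\theta)$ minimize $Q_I(\cdot,\cdot\,;c)$ for some context $c$.
\begin{enumerate}
\item[(i)] If an interval $U\subseteq(a+1,b-1]$ lies in a segment of series $k$ with value $\mu$, then
\[
\Big|\sum_{t\in U}(y^k_t-\mu)\Big|\le\sqrt{2\kappa|U|}.
\]
\item[(ii)] The jump $\Delta=\theta^k_{t+1}-\theta^k_t$ at a change $t\in\tau^k$ satisfies $\kappa n|\Delta|^2\ge1$. If the change is adjacent to an inner segment of length $m$, then $\kappa m|\Delta|^2\ge1$.
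\end{enumerate}
\end{lemma}

\begin{proof}
(i) Insert changes at both ends of $U$ and fit the mean on $U$. The context terms are unchanged, the penalty grows by at most $2\kappa$, and the squared error drops by $|\sum_U(y_t^k-\mu)|^2/|U|$.

(ii) The value on a segment adjacent to $t$ minimizes a quadratic with leading coefficient $\Omega\le n$, where $\Omega$ is the length of the segment plus its context weight, if any. Replacing this value by the one across $t$ costs $\Omega|\Delta|^2$. The change can then be deleted, which saves at least $1/\kappa$.
\end{proof}

\section{Subset Functional Pruning Optimal Partitioning}\label{sec:algo}

A list $\cL(I)$ of segmentations of $I$ is \emph{complete} if its members have distinct signatures, and their living zones are non-empty and cover all contexts. In particular $|\cL(I)|\le N(I)$. All contexts of $(0,n]$ have zero weights, so any member of a complete list for $(0,n]$ solves our problem.

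SubFPOP builds complete lists by merging those of adjacent intervals $I_1=(a,t]$ and $I_2=(t,b]$. We write $(\tau_1,J,\tau_2)$ for the segmentation of $(a,b]$ that agrees with $\tau_1$ and $\tau_2$ and has $J_t=J$.

\begin{algorithm}[H]
\caption{SubFPOP}
\begin{algorithmic}[1]
\STATE \textbf{procedure} $\mathtt{merge}(\cL(I_1),\cL(I_2))$
\STATE $\mathcal C\gets\{(\tau_1,J,\tau_2):\tau_1\in\cL(I_1),\ J\subseteq\{1,\dots,p\},\ \tau_2\in\cL(I_2)\}$
\STATE for each signature, keep in $\mathcal C$ only one member with the smallest inner cost
\RETURN the $\tau\in\mathcal C$ for which some context $c$ has $q^\tau_{I_1\cup I_2}(c)\le q^{\tau'}_{I_1\cup I_2}(c)$ for all $\tau'\in\mathcal C$
\STATE \textbf{procedure} $\mathtt{SubFPOP}(I)$
\STATE \textbf{if} $|I|=1$ \textbf{then return} the segmentation with no change
\STATE split $I$ into halves $I_1$ and $I_2$
\RETURN $\mathtt{merge}(\mathtt{SubFPOP}(I_1),\mathtt{SubFPOP}(I_2))$
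\end{algorithmic}
\end{algorithm}

A segmentation is stored as its signature, its inner cost, the set $J$ and pointers to $\tau_1$ and $\tau_2$. The algorithm does not use $\sigma$ or $\kappa$.

\begin{proposition}\label{prop:merge}
Applied to complete lists of size at most $N$, $\mathtt{merge}$ returns a complete list. Given the cumulative sums of the data and of their squares, it uses at most $CN^{12pd}$ operations, where $C$ depends only on $p$ and $d$.
\end{proposition}

\begin{proof}
Let $I=I_1\cup I_2$, and let $(\tau_1,J,\tau_2)$ be optimal for a context $c$. Fix $J$ and $\tau_2$, and minimize over the values of all segments contained in $I_2$. For each $k\notin J$, the remaining terms from $I_2$ and from the right context form a quadratic $W|\theta^k_t-\nu|^2$ with $W\le n-t$, up to a constant. For $k\in J$ they form a constant. Hence there is a context $c_1$ of $I_1$ such that
\[
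q_I^{(\tau_1',J,\tau_2)}(c)=q_{I_1}^{\tau_1'}(c_1)+\text{const}\qquad\text{for all }\tau_1'.
\]
We may therefore replace $\tau_1$ by a member of $\cL(I_1)$ and remain optimal, and then do the same for $\tau_2$. So $\mathcal C$ contains an optimal segmentation for every context, also after line 3. Line 4 then keeps exactly the members with a non-empty living zone.

There are at most $2^pN^2$ candidates, and each inner cost is computed in $O(pd)$ operations. The function $q_I^\tau$ is a sum of at most $2p$ rational functions of bounded degree, with positive denominators. Each test in line 4 is thus a system of $|\mathcal C|+O(p)$ polynomial inequalities of degree $O(p)$ in $D=2p(d+1)$ variables. By \cite{BPR}, the existence of a real solution to $s$ polynomial inequalities of degree at most $g$ in $D$ variables can be decided in $s^{D+1}g^{O(D)}$ operations. The total is at most $CN^{2(D+2)}\le CN^{12pd}$.
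\end{proof}

\section{The Number of Change Point Candidates}\label{sec:count}

\begin{theorem}\label{th:count}
Assume (A1) and (A2), and let $r,A\ge1$. There is a constant $C=C(p,d,r,A)$ such that, with $h=C\log(n\kappa)$ and with probability at least $1-n^{-A}$, every interval $I\subseteq(0,n]$ satisfies
\[
N(I)\le(\kappa h^r)^{O(pd)}\,|I|^{2p/r}.
\]
\end{theorem}

The proof alternates two facts. Because of the noise, the near-optimal positions of a last change lie in a few short blocks (Section~\ref{sec:near}). Conversely, living signatures that have similar boundary values and lie in the same short blocks have nearly the same cost (Section~\ref{sec:round}). Each round shortens the blocks by a factor $h^{2r}$, at the price of a factor $O(h)$ in their number.

Throughout, $C$ is taken large enough that $h\ge2\log n$ and that $h$ exceeds any given constant depending on $p$, $d$, $r$ and $A$.

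\subsection{Near-Optimal Positions}\label{sec:near}

The other series may influence the changes of series $k$ in a complicated way and over long distances. The next result allows for this, since it holds for an arbitrary family of fits.

\begin{proposition}\label{prop:near}
Assume (A1) with $\sigma=1$. Fix $I=(a,b]$, a series $k$, a point $\lambda\in\R^d$, an integer $w\ge1$, and $\delta,\varepsilon>0$ with
\begin{equation}\label{eq:cond}
\delta\sqrt{w/(dh)}>\varepsilon .
\end{equation}
Let $\cF$ be a deterministic family of fits of $I$, in all of which $\tau^k\neq\emptyset$ and $\theta_b^k=\lambda$. Call a position $i$ \emph{critical} if some $(\tau,\theta)\in\cF$ has $\max\tau^k=i$ and satisfies
\[
Q_I(\tau,\theta)\le\inf_{\cF}Q_I+\varepsilon,\qquad|\theta_i^k-\lambda|\ge\delta,\qquad\theta^k\text{ is constant on }I\cap(i-2w+1,i].
\]
With probability at least $1-8dne^{-h}$, the critical positions are covered by at most $26dh$ blocks of $w$ consecutive integers.
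\end{proposition}

The proof is given in Appendix~\ref{app:near}. By reversing time, the same statement holds for first changes.

\subsection{Rounding the Boundary Values}\label{sec:round}

Fix $I=(a,b]$ with $\ell=|I|\ge4$, and put $\eta=h^{-r-1}/\kappa$. For each living signature choose a \emph{witness}, that is, a fit with this signature that is optimal for some context.

A series with at least one change has a left and a right \emph{end}. The \emph{position} of the right end is the last change, and its \emph{value} is the value on the last segment. The left end is defined symmetrically. For an end of a witness, let $\Delta$ be the jump at its position and $m$ the length of its segment. We define two scales among the powers of two $1,2,4,\dots$:
\[
L=\text{the smallest one with }\kappa L|\Delta|^2\ge1,\qquad\Lambda=\text{the smallest one with }\Lambda\ge\max(m,L).
\]
By Lemma~\ref{lem:opt}(ii), $L\le\Lambda<2n$. The same lemma and the minimality of $L$ give
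\begin{equation}\label{eq:scales}
\begin{gathered}
\text{an inner segment adjacent to the position of the end has length}>L/2,\\
|\Delta|\le L^{-1/2}\quad\text{if }L\ge2 .
\end{gathered}
\end{equation}

\begin{definition}[Rounded witness and label]
The \emph{rounded witness} is obtained by changing the values on the first and last segments as follows.
\begin{enumerate}
\item[(a)] A series with no change gets the value $0$.
\item[(b)] An end with $\Lambda\le2$ is called \emph{frozen}. If its series has a single change, the other end is frozen too. Frozen ends get the value $0$.
\item[(c)] Suppose a series has a single change, with values $\lambda_L$ and $\lambda_R=\lambda_L+\Delta$, and $L>\ell$. Then $\Lambda=L$ at both ends. We round $\lambda_R$ to a nearest point $\lambda_R^0$ of $\eta(d\ell)^{-1/2}\Z^d$, and $\Delta$ to a nearest point $\Delta^0$ of $\eta(dL)^{-1/2}\Z^d$. We set $\lambda_L^0=\lambda_R^0-\Delta^0$.
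\item[(d)] The value $\lambda$ of any other end is rounded to a nearest point $\lambda^0$ of $\eta(d\Lambda)^{-1/2}\Z^d$.
\end{enumerate}
The \emph{label} of the signature records whether each series has zero, one or several changes, the scales $L$ and $\Lambda$ of each end, the positions of the frozen ends, and the rounded values.
\end{definition}

At an end that is not frozen, rounding moves the jump by at most $2\eta/\sqrt L$. Since $|\Delta|\ge(\kappa L)^{-1/2}$,
\begin{equation}\label{eq:jump}
\text{the jump of the rounded witness at this end has norm at least }(4\kappa L)^{-1/2}.
\end{equation}

Let $\cS$ be a non-empty set of living signatures with the same label. The \emph{range} of an end $e$ is the smallest interval containing its positions in $\cS$. Its \emph{spread} $\omega_e$ is the largest position minus the smallest. We always have $\omega_e\le\Lambda_e$, and frozen ends have spread $0$. Let $\cF(\cS)$ be the family of all fits of $I$ such that
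\begin{itemize}
\item each series has zero, one or several changes, as prescribed by the label;
\item the values on the first and last segments are the rounded values of the label;
\item the position of each end lies in its range.
\end{itemize}
This family is determined by the label and the ranges, and it contains the rounded witnesses of $\cS$.

Finally, let $\mathcal E$ be the event that $|\sum_{t\in U}\xi_t^k|\le\sqrt{2dh|U|}$ for all series $k$ and intervals $U$. The Gaussian tail bound gives $\mathbb P(\mathcal E)\ge1-2pdn^2e^{-h}$.

\begin{proposition}\label{prop:round}
Assume (A1) and (A2) with $\sigma=1$.
\begin{enumerate}
\item[(i)] There is a deterministic set of $(\kappa h^r)^{O(pd)}$ labels that, on $\mathcal E$, contains the labels of all living signatures of $I$.
\item[(ii)] If $\omega_e\le\rho^2\Lambda_e$ for every end $e$, then every rounded witness of $\cS$ has cost at most
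\[
\inf_{\cF(\cS)}Q_I+18p\,\eta\sqrt\kappa\,\rho .
\]
\end{enumerate}
\end{proposition}

The proof is given in Appendix~\ref{app:round}.

\subsection{Proof of Theorem~\ref{th:count}}

Intervals with $|I|\le3$ have $N(I)\le3^{2p}$, so let $\ell=|I|\ge4$. Put $\rho_j=h^{-rj}$. For $1\le j\le h$ and an end $e$ that is not frozen, define
\[
w_{e,j}=\max\{1,\lfloor\rho_j^2L_e\rfloor\},\qquad\delta_e=(4\kappa L_e)^{-1/2},\qquad\varepsilon_j=18p\,\eta\sqrt\kappa\,\rho_{j-1}=\frac{18p\,\rho_j}{h\sqrt\kappa}.
\]
As $w_{e,j}\ge\rho_j^2L_e/2$, we have $\delta_e\sqrt{w_{e,j}/(dh)}\ge\rho_j/\sqrt{8\kappa dh}>\varepsilon_j$. So \eqref{eq:cond} holds.

\paragraph{The good event} We apply Proposition~\ref{prop:near} with these parameters to every interval, every label in the deterministic set, every choice of ranges, every end that is not frozen and every $j$. Each time we use the family determined by the label and the ranges. The number of applications is at most $n^2(\kappa h^r)^{O(pd)}n^{4p}\cdot2ph$. Since $e^{-h}=(n\kappa)^{-C}$, for $C$ large all their conclusions hold, together with $\mathcal E$, with probability at least $1-n^{-A}$. We work on this event. In particular, we may now choose the ranges in a way that depends on the data.

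\paragraph{Refinement} Fix a label. We partition its living signatures into finer and finer classes, so that after step $j\ge1$ every class satisfies
\begin{equation}\label{eq:inv}
\omega_e\le w_{e,j}-1\qquad\text{for every end $e$ that is not frozen.}
\end{equation}
We start with a single class. Before step $j$, each class $\cS$ has $\omega_e\le\rho_{j-1}^2\Lambda_e$ for all $e$. This is automatic for $j=1$, and it follows from \eqref{eq:inv} otherwise. By Proposition~\ref{prop:round}(ii), the rounded witnesses of $\cS$ are then within $\varepsilon_j$ of the infimum over $\cF(\cS)$.

Consider an end $e$ that is not frozen, say a right end. By \eqref{eq:jump}, each rounded witness jumps by at least $\delta_e$ there. The preceding segment either starts at the boundary of $I$, or has length greater than $L_e/2$ by \eqref{eq:scales}. In the latter case its length is at least $2w_{e,j}-1$, because $\rho_j\le1/2$. So all positions of $e$ in $\cS$ are critical, and they are covered by at most $26dh\le h^2$ blocks of length $w_{e,j}$. Splitting $\cS$ according to these blocks gives \eqref{eq:inv} for $e$.

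\paragraph{Counting} No split is needed for $e$ at step $j$ if $w_{e,j}\ge\ell$, or if $j\ge2$ and $w_{e,j-1}=1$. So a split at a step $j\ge2$ requires
\[
2h^{-2r}\le\rho_j^2L_e<\ell .
\]
Including step 1, each end is therefore split at no more than $3+\log\ell/(2r\log h)$ steps. It multiplies the number of classes by at most $h^6\ell^{1/r}$ in total, and there are at most $2p$ ends.

At step $\lfloor h\rfloor$ all $w_{e,j}$ equal $1$, so every class is a single signature. Each label thus has at most $h^{12p}\ell^{2p/r}$ living signatures. Proposition~\ref{prop:round}(i) completes the proof.\qed

\section{Time Complexity}\label{sec:time}

\subsection{Run Time on Noisy Data}

\begin{theorem}\label{th:time}
SubFPOP returns a minimizer of \eqref{eq:cost} on $(0,n]$ for all data. Under (A1) and (A2), and for every signal, its expected number of operations is at most
\[
C(p,d)\;n\;\kappa^{O(p^2d^2)}\,\big(\log(n\kappa)\big)^{O(p^4d^3)} .
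\]
In particular, for fixed $p$ and $d$ and the penalties of Remark~\ref{rem:assumptions}, it is $n(\log n)^{O(1)}$.
\end{theorem}

\begin{proof}
Exactness follows from Proposition~\ref{prop:merge}. Apply Theorem~\ref{th:count} with $r=48p^2d$ and $A=24p^2d$. On its event, the merge for an interval of length $\ell$ costs at most $C(\kappa h^r)^{O(p^2d^2)}\sqrt\ell$. At depth $j$ of the recursion there are at most $2^j$ intervals, each of length at most $\lceil n/2^j\rceil$, and
\[
\sum_{j\le\lceil\log_2n\rceil}2^j\lceil n/2^j\rceil^{1/2}=O(n).
\]
Outside this event the lists have size at most $n^{2p}$, so the algorithm uses at most $Cn^{1+24p^2d}$ operations. This adds $Cn$ to the expectation. Cumulative sums and backtracking take $O(npd)$ operations.
\end{proof}

\begin{corollary}\label{cor:online}
Assume (A1) and (A2), and fix $p$, $d$ and $\varepsilon>0$. The optimal segmentations of all prefixes $(0,t]$, $t\le n$, can be maintained online with $n^\varepsilon(\kappa\log n)^{O(1)}$ expected operations per observation. The implied constants depend on $p$, $d$ and $\varepsilon$.
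\end{corollary}

\begin{proof}
At time $t$, merge $\cL((0,t-1])$ with the list of $\{t\}$. The best member for a context with zero weights is optimal for the prefix. Use Theorem~\ref{th:count} with $r=\max\{1,24p^2d/\varepsilon\}$ and $A=24p^2d$.
\end{proof}

\subsection{Run Time in the Worst Case}

If $\alpha=0$ or $\beta=0$, Optimal Partitioning handles the penalty $\beta+\alpha|J|$ in $O(pn^2)$ operations. The combination of the two terms makes the problem hard. We use the facts that deciding whether a graph on $M$ vertices has a clique of size $K$ is NP-hard, is W[1]-hard in $K$ \cite{DF}, and has no $f(K)M^{o(K)}$ algorithm under the Exponential Time Hypothesis (ETH) \cite{Chen}.

\begin{theorem}\label{th:hard}
Let $d=1$ and $\pi_t(J)=1+|J|$ for $J\ne\emptyset$. Given a graph on $M$ vertices and an integer $2\le K\le M$, one can build in polynomial time $p=2K+3$ series of length $n=M^{O(1)}$, with rational values of size $M^{O(1)}$, that have the following property. From any segmentation whose cost is within $n^{-2}$ of the optimum, one can decide in polynomial time whether the graph has a clique of size $K$.

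Consequently, minimizing \eqref{eq:cost} is NP-hard and W[1]-hard in $p$. Under ETH it cannot be done in time $f(p)\,n^{o(p)}$ for any function $f$.
\end{theorem}

The proof is given in Appendix~\ref{app:hard}. The worst-case exponent $\Theta(p)$ of SMOP is therefore optimal up to a constant factor.

\begin{remark}
Because of the margin $n^{-2}$, these instances remain hard after adding noise of a small enough level $\sigma=n^{-O(1)}$, for which $\kappa=n^{O(1)}$. Under the randomized form of ETH, no algorithm for noisy data (given to finite precision) has expected time $f(p)(n\kappa)^{o(p)}$. The exponent of $\kappa$ in Theorem~\ref{th:time} must thus grow at least linearly with $p$. We leave open whether $O(p)$ can be attained.
\end{remark}

\appendix

\section{Proof of Proposition~\ref{prop:near}}\label{app:near}

We reveal series $k$ from left to right. We show that a block that can come close to the best cost seen so far has a comparable chance of beating it clearly.

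For a fit in $\cF$, let
\[
\tilde Q=Q_I-\sum_{t\in I}|y_t^k-\lambda|^2 .
\]
The subtracted term is the same for all fits. If the last change of series $k$ is at $i$, then $\tilde Q$ depends on series $k$ only through $y_t^k$ for $t\le i$.

Let $B_j=\{jw,\dots,jw+w-1\}$, and let $v$ be one of the $2d$ signed coordinate vectors of $\R^d$. We define two infima of $\tilde Q$:
\begin{itemize}
\item $X_j$ is taken over the fits of $\cF$ with $\max\tau^k\le(j-1)w$;
\item $Y_j$ is taken over the fits of $\cF$ with $i=\max\tau^k\in B_j$, with $\theta^k$ constant on $((j-1)w,i]$, and with $\langle\theta_i^k-\lambda,v\rangle\ge\delta/\sqrt d$.
\end{itemize}
We only consider those $j$ for which both families are non-empty, a condition that does not depend on the data. Both infima are then finite, and they are measurable as infima of continuous functions. Put
\[
A_j=\{Y_j\le X_j+\varepsilon\},\qquad A_j'=\{Y_j<X_j-\varepsilon\}.
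\]
Let $\mathcal G_j$ be generated by the other series and by $y_t^k$ for $t\le(j-1)w$. Then $X_j$ is $\mathcal G_j$-measurable, and $A_j$ and $A_j'$ belong to $\mathcal G_{j+2}$.

\paragraph{A shift} Add $v/\sqrt{hw}$ to each of the $w$ observations $y_t^k$ with $t\in((j-1)w,jw]$. This leaves $X_j$ unchanged. For every fit in the definition of $Y_j$, it changes $\tilde Q$ by
\[
-2\sqrt{w/h}\,\langle\theta_i^k-\lambda,v\rangle\le-2\delta\sqrt{w/(dh)}<-2\varepsilon .
\]
So the shift maps $A_j$ into $A_j'$. As a vector $u$ in the space of the noise, it has norm $h^{-1/2}\le1$. For the standard Gaussian measure $\Gamma$ and any Borel set $E$,
\[
\Gamma(E+u)=\int_Ee^{-\langle z,u\rangle-|u|^2/2}\,d\Gamma(z)\ge e^{-3/2}\,\Gamma\big(E\cap\{\langle z,u\rangle\le1\}\big)\ge\tfrac15\big(\Gamma(E)-e^{-h/2}\big).
\]
Applying this conditionally on $\mathcal G_j$ gives
\begin{equation}\label{eq:shift}
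\mathbb P(A_j'\mid\mathcal G_j)\ge\tfrac15\big(\mathbb P(A_j\mid\mathcal G_j)-e^{-h/2}\big).
\end{equation}

\paragraph{A product bound} Fix $j_0$ and a parity, and consider the $j\ge j_0+2$ of this parity. The factor
\[
(1-\mathbf 1_{A_j'})\,(1+\tfrac15\mathbf 1_{A_j})
\]
is $\mathcal G_{j+2}$-measurable. By \eqref{eq:shift}, its expectation given $\mathcal G_j$ is at most $1+e^{-h/2}/5\le1+1/(5n)$. The product of these factors, of which there are at most $n$, therefore has expectation at most $2$. By Markov's inequality, the probability that no $A_j'$ occurs while at least $6h$ of the $A_j$ occur is at most $2(6/5)^{-6h}\le2e^{-h}$. With probability at least $1-8dne^{-h}$, this happens for no choice of $v$, of the parity and of $j_0\in\{0,\dots,n-1\}$.

\paragraph{Conclusion} Let $B_{j_0}$ contain the smallest critical position, and write $\tilde Q_*=\inf_\cF\tilde Q$. For $j\ge j_0+2$ we have $\tilde Q_*\le X_j\le\tilde Q_*+\varepsilon$. Since $Y_j\ge\tilde Q_*$, no $A_j'$ occurs, whatever $v$. If such a block $B_j$ contains a critical position, then for some $v$ we have $Y_j\le\tilde Q_*+\varepsilon\le X_j+\varepsilon$, so $A_j$ occurs. Hence at most $2+2d\cdot2\cdot6h\le26dh$ blocks contain a critical position.\qed

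\section{Proof of Proposition~\ref{prop:round}}\label{app:round}

We treat right ends, left ends being symmetric, and we omit the index of the series.

\paragraph{Proof of (i)} Consider a right end with value $\lambda$. In case (d) we have $\Lambda\ge4$, and we put $U=(b-\Lambda/2,b-1]$, so that $|U|\ge\Lambda/4$. In case (c) we put $U=(a+1,b-1]$, so that $|U|\ge\ell/2$. We claim that
\begin{equation}\label{eq:ref}
\Big|\sum_{t\in U}(y_t-\lambda)\Big|\le4\sqrt{\kappa|U|}.
\end{equation}
In case (d) with $m>\Lambda/2$, the interval $U$ lies in the last segment and Lemma~\ref{lem:opt}(i) applies.

In the remaining cases $\Lambda=L\ge4$, so $|\Delta|\le L^{-1/2}\le|U|^{-1/2}$. Moreover $U$ lies in $(a+1,b-1]$ and in the union of the last two segments. This is clear in case (c). In case (d) it follows from \eqref{eq:scales} if the series has several changes, and from $L\le\ell$ if it has one. Applying Lemma~\ref{lem:opt}(i) to the two parts of $U$ bounds the sum by $2\sqrt{2\kappa|U|}+|U||\Delta|$, which proves \eqref{eq:ref}.

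On $\mathcal E$, it follows that $\lambda$ is within $(4\sqrt\kappa+\sqrt{2dh})/\sqrt{|U|}$ of the mean of the signal $x$ over $U$. In case (d), the rounded value therefore lies in a ball of radius $\kappa h/\sqrt\Lambda$ whose center depends only on $x$, $I$ and $\Lambda$. This ball contains at most
\[
(2\kappa h\sqrt d/\eta+1)^d\le(\kappa^2h^{r+3})^d
\]
lattice points. In case (c) the same count holds for $\lambda_R^0$, with $\ell$ in place of $\Lambda$. It also holds for $\Delta^0$, since $|\Delta^0|\le2/\sqrt L$.

Each scale takes at most $h$ values, and the position of a frozen end takes at most four. Multiplying over the $p$ series gives (i).

\paragraph{Proof of (ii)} Let $\phi$ be a witness of $\cS$, $\phi^0$ its rounded version, and $\psi^0$ any member of $\cF(\cS)$. Let $\psi$ be obtained from $\psi^0$ by putting the values of $\phi$ on the first and last segments. The fits $\phi$ and $\psi$ have the same context terms, so $Q_I(\phi)\le Q_I(\psi)$.

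The change in cost caused by replacing the rounded values by those of $\phi$ depends only on the signature of the fit. Denoting it by $G$, we get
\[
Q_I(\phi^0)\le Q_I(\psi^0)+G(\psi^0)-G(\phi^0).
\]
The function $G$ is a sum over the series. Series without change and frozen ends contribute the same amount for all members of $\cF(\cS)$. It suffices to show that each other end, or pair of ends in case (c), contributes at most $9\eta\sqrt{\kappa\omega/\Lambda}$ to the difference, because there are at most $2p$ ends.

For a right end, let $V=(i,i']$, where $i\le i'$ are its positions in the two fits. Then $|V|\le\omega$. The interval $V$ lies in $(a+1,b-1]$ and in the last segment of the witness of $\cS$ with the smallest position. The value on that segment is within $\eta/\sqrt\omega$ of the rounded value $\lambda^0$. Indeed the rounding error is at most $\eta/\sqrt\Lambda$ in case (d) and $\eta/\sqrt\ell$ in case (c). (If $\omega=0$ there is nothing to prove.) By Lemma~\ref{lem:opt}(i),
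\begin{equation}\label{eq:partial}
\Big|\sum_{t\in V}(y_t-\lambda^0)\Big|\le\sqrt{2\kappa\omega}+\eta\sqrt\omega\le2\sqrt{\kappa\omega}.
\end{equation}

In case (d), let $\lambda$ be the value of this end in $\phi$. Up to sign, the contribution is
\[
\sum_{t\in V}\big(|y_t-\lambda|^2-|y_t-\lambda^0|^2\big)=-2\Big\langle\lambda-\lambda^0,\sum_{t\in V}(y_t-\lambda^0)\Big\rangle+|V|\,|\lambda-\lambda^0|^2 .
\]
By \eqref{eq:partial}, its absolute value is at most $4\eta\sqrt{\kappa\omega/\Lambda}+\eta^2\omega/\Lambda\le5\eta\sqrt{\kappa\omega/\Lambda}$.

In case (c) both ends move together. We use the identity
\[
|y-\lambda_L|^2-|y-\lambda_R|^2=2\langle\Delta,y-\lambda_R\rangle+|\Delta|^2
\]
for the values of $\phi$ and for the rounded values. Up to sign, the joint contribution is
\[
2\Big\langle\Delta-\Delta^0,\sum_{t\in V}(y_t-\lambda_R^0)\Big\rangle+2|V|\langle\Delta,\lambda_R^0-\lambda_R\rangle+|V|\langle\Delta-\Delta^0,\Delta+\Delta^0\rangle .
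\]
Here $|\Delta|\le L^{-1/2}$, $|\Delta-\Delta^0|\le\eta/\sqrt L$, $|\lambda_R-\lambda_R^0|\le\eta/\sqrt\ell$ and $\omega\le\ell<L=\Lambda$. The three terms are thus at most $4$, $2$ and $3$ times $\eta\sqrt{\kappa\omega/\Lambda}$ in absolute value.\qed

\section{Proof of Theorem~\ref{th:hard}}\label{app:hard}

The positions of two consecutive changes interact through the mean of the segment between them. We use this to encode the products in a quadratic program, and we use the shared penalty to make different series agree on the variables.

The construction has a large parameter $T$. We write $O^*(g)$ for a quantity bounded in absolute value by $M^{O(1)}g$, uniformly in $T$. At the end we take $T=M^{4c}$, with $c$ a large absolute integer. We work with the penalty $\sqrt T(1+|J|)$ and the margin $1/(2T)$. Dividing the data by $T^{1/4}$ then gives the stated penalty, with a margin of at least $n^{-2}$.

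\paragraph{A quadratic program} Number the vertices $0,\dots,M-1$ and put $w=M^2-1$. For each pair $1\le a<b\le K$ in turn, create three consecutive variables $(z,z',z'')$ in $\{0,\dots,w\}$. We say that $z$ represents $a$ and $z'$ represents $b$. Let $\Psi$ be the sum of the following terms:
\begin{itemize}
\item for each triple, $(z''-Mz-z')^2+\mathbf 1\{z\ge M\}+\mathbf 1\{z'\ge M\}+\mathbf 1\{z''\notin\mathcal A\}$, where $\mathcal A=\{Mu+v:u\text{ and }v\text{ are adjacent}\}$;
\item for each $a$, the squared differences between successive variables that represent $a$.
\end{itemize}
Then $\min\Psi=0$ if and only if the graph has a clique of size $K$. Name the variables $z_1,\dots,z_V$. Each occurs in a product, so we can write
\[
\Psi(z)=\sum_{(i,j)\in E}\big(c_{ij}z_iz_j+g_{ij}(z_i)+\tilde g_{ij}(z_j)\big),
\]
where the pairs in $E$ have $i<j$, the $c_{ij}$ are non-zero integers, and all coefficients and function values are $O^*(1)$ integers.

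We assign the pairs of $E$ to $2K+3$ series so that, within one series, the ranges $[i,j]$ are disjoint. Three series receive the three products of each triple. For each $a$, two series receive alternately the links between its successive representatives.

\paragraph{The data} Let $n=(2V+1)T$. A pair $(i,j)$ occupies the times $((2i-1)T,(2j+1)T]$ of its series. With $\gamma=-c_{ij}(j-i)$ and an integer offset $o$, the data there take the three \emph{levels}
\[
o-2\ \text{ up to }2iT,\qquad o\ \text{ on }(2iT+w,2jT],\qquad o+2\gamma\ \text{ after }2jT+w .
\]
The levels are separated by two \emph{zones} of $w$ observations,
\[
y_{2iT+u}=o-1+\epsilon_u,\qquad y_{2jT+u}=o+\gamma+\tilde\epsilon_u\qquad(1\le u\le w),
\]
where $\epsilon_u,\tilde\epsilon_u=O^*(1/T)$ are chosen below. On each unoccupied stretch the series has a constant level. We choose offsets and levels from left to right as $O^*(1)$ integers, so that consecutive levels differ.

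A \emph{nominal change} is a series together with a multiple $t$ of $T$ at which one of its levels ends and another follows. Its \emph{admissible positions} are $t,\dots,t+w$ if $t/T$ is even, and only $t$ if $t/T$ is odd. Let $\tau(z)$ be the segmentation that puts each nominal change at $2iT+z_i$ if $t=2iT$, and at $t$ otherwise. All the $\tau(z)$ have the same penalty $\Pi=O^*(\sqrt T)$.

\paragraph{An expansion} Consider a segmentation with exactly one change for each nominal change, at distance $O^*(1)$ from it. Let $F$ be its squared error when the segments are fitted by their levels. Its residual sum of squares is
\begin{equation}\label{eq:rss}
\mathrm{RSS}=F-\sum_{\text{segments}}\frac{R^2}{\text{length}},
\end{equation}
where $R=O^*(1)$ is the sum over the segment of the deviations from its level. All lengths are at least $T/2$.

A zone contributes $w$ or $w\gamma^2$ to $F$, up to $O^*(1/T)$, wherever the change is. An observation outside the zones contributes $0$ if it is fitted by its own level, and at least $1$ otherwise. So there is a constant $F_0=O^*(1)$ such that $\mathrm{RSS}=F_0+O^*(1/T)$ if all positions are admissible, and $\mathrm{RSS}\ge F_0+1-O^*(1/T)$ if not.

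\paragraph{Near-optimal segmentations} Let $\tau$ be within $1/(2T)$ of the optimum, so that its cost is at most $\Pi+O^*(1)$. We show that $\tau=\tau(z)$ for some $z$.

First, $\tau$ has a change within $T/4$ of each nominal change, in the same series. Otherwise one segment contains at least $T/5$ observations at each of two levels, and $\mathrm{RSS}\ge T/10$, which is too large.

These neighborhoods are disjoint for different nominal times, so the penalty is at least $\Pi$. Any further change, or any further change time, would add $\sqrt T$, which is again too large. Hence there is exactly one change per nominal change, changes with the same nominal time coincide, and $\mathrm{RSS}=O^*(1)$.

If a change is at distance $s$ from its admissible positions, then an adjacent segment contains $s$ observations at one level and at least $s$ at another. So $s/2\le\mathrm{RSS}=O^*(1)$. The expansion now applies, and it shows that all positions are admissible.

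\paragraph{The cost of $\tau(z)$} For a pair $(i,j)$, up to $O^*(1/T)$, the sums $R$ on its three segments are
\[
z_i,\qquad\gamma z_j+z_i-w,\qquad-\gamma(w-z_j).
\]
Up to $O^*(1)$, their lengths are $T$, $2(j-i)T$ and $T$. By \eqref{eq:rss}, up to a constant and $O^*(T^{-2})$, the pair contributes
\[
4\sum_{u\le z_i}\epsilon_u+4\gamma\sum_{u\le z_j}\tilde\epsilon_u-\frac1T\Big(z_i^2+\frac{(\gamma z_j+z_i-w)^2}{2(j-i)}+\gamma^2(w-z_j)^2\Big).
\]
By the choice of $\gamma$, the last term equals $\big(c_{ij}z_iz_j+\varphi(z_i)+\tilde\varphi(z_j)\big)/T$, for explicit quadratics $\varphi$ and $\tilde\varphi$ that do not depend on $T$. We choose
\[
\epsilon_u=\frac{(g_{ij}-\varphi)(u)-(g_{ij}-\varphi)(u-1)}{4T},\qquad
\tilde\epsilon_u=\frac{(\tilde g_{ij}-\tilde\varphi)(u)-(\tilde g_{ij}-\tilde\varphi)(u-1)}{4\gamma T}.
\]
Summing over the pairs, the cost of $\tau(z)$ is
\[
\text{const}+\Psi(z)/T+O^*(T^{-2}).
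\]
Since $\Psi$ takes integer values, a segmentation within $1/(2T)$ of the optimum is $\tau(z)$ for a minimizer $z$ of $\Psi$. Evaluating $\Psi(z)$ decides whether the clique exists.\qed

\end{document}
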